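\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\ba}{\backslash}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{Step #1}:}

\begin{document}

\title[Lattice orbits in sectors and on the boundary]
{Lattice orbits in sectors and on the boundary:
a short proof of the Gorodnik--Oh theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a lattice in a semisimple Lie group $G$, and let $Q$ be a closed
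subgroup containing a maximal connected split solvable subgroup. Gorodnik and Oh
determined the joint distribution of the orbits of $\G$ in the symmetric space
of $G$ and in $G/Q$. We give a short proof of their theorem, allowing compact
factors, reducible lattices and non-parabolic $Q$. It requires only the textbook
structure theory of $G$. In particular, it does not use the strong wavefront
lemma, the equidistribution of solvable flows, or Ratner's theorems.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Consider a lattice $\G$ acting on the hyperbolic disc, two points $x,y$ of the
disc, and a point $b$ of the boundary circle. An element $\gamma\in\G$ with
$y\gamma\ne x$ determines two points of the circle: the direction in which
$y\gamma$ is seen from $x$, and the point $b\gamma^{-1}$. Let $\gamma$ run over
the elements with $d(x,y\gamma)<T$, and let $T\to\infty$. Then the first point
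is distributed according to the visual measure at $x$ (see \cite{Ni}), and the
second according to the visual measure at $y$ (see \cite{Gd}). Gorodnik and Oh
\cite{GO} proved that the two points are asymptotically independent, and that
this persists in every symmetric space of noncompact type. Our purpose is to
give a short proof of their result.

Let $X$ be such a space, with geometric boundary $X(\infty)$. The identity
component $G$ of its isometry group acts on the right, and we give $G$ the Haar
measure that projects to the Riemannian volume. For $x\in X$, let
$\operatorname{B}_T(x)$ be the ball of radius $T$ about $x$, and $K_x$ the
stabilizer of $x$, with probability Haar measure $\nu_x$. Let $\mathcal W_x$ be
a closed Weyl chamber with vertex $x$, and $M_x$ its stabilizer in $K_x$. For
$b\in X(\infty)$, the orbit $bG$ carries a unique $K_x$-invariant probability
measure $m_{b,x}$.

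\begin{Thm}[{\cite[Theorem 1.1]{GO}}]\label{geom}
Let $\G$ be a lattice in $G$, $x,y\in X$ and $b\in X(\infty)$. Let
$\Omega_1\subset K_x$ and $\Omega_2\subset bG$ be Borel sets with
$\nu_x(\partial(M_x\Omega_1))=m_{b,y}(\partial\Omega_2)=0$. Then, as
$T\to\infty$,
$$
\frac{\#\{\gamma\in\G:\ y\gamma\in\mathcal W_x\Omega_1\cap\operatorname{B}_T(x),
\ b\gamma^{-1}\in\Omega_2\}}{\Vol(\operatorname{B}_T(x))}
\to\frac{\nu_x(M_x\Omega_1)\,m_{b,y}(\Omega_2)}{\Vol(G/\G)}.
$$
\end{Thm}

This is a case of a theorem about Lie groups, whose setting we keep for the rest
of the paper:
\begin{itemize}
\item $G$ is a connected noncompact semisimple Lie group with finite center, and
$G_n$ is the product of its noncompact simple factors;
\item $G=KA^+K$ is a Cartan decomposition, and $M$ is the centralizer of $A^+$
in $K$;
\item $d$ is an invariant Riemannian metric on $K\ba G$, and
$G_T=\{h\in G: d(K,Kh)<T\}$;
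\item $Q$ is a closed subgroup containing a maximal connected split solvable
subgroup $B$, that is, a conjugate of the Iwasawa subgroup $AN$;
\item $g\in G$, $K'=g^{-1}Kg$ and $M'=K'\cap Q$;
\item $\nu$ and $\nu'$ are the probability Haar measures on $K$ and $K'$.
\end{itemize}

\begin{Thm}[{\cite[Theorem 1.2]{GO}}]\label{main}
Let $\G$ be a lattice in $G$ with $\overline{\G G_nQ}=G$. Let
$\Omega_1\subset K$ and $\Omega_2\subset K'$ be Borel sets with
$\nu(\partial(M\Omega_1))=\nu'(\partial(\Omega_2M'))=0$. Then, as $T\to\infty$,
$$
\frac{\#\{\gamma\in\G\cap g^{-1}KA^+\Omega_1\cap\Omega_2Q:\ g\gamma\in G_T\}}
{\Vol(G_T)}\to\frac{\nu(M\Omega_1)\,\nu'(\Omega_2M')}{\Vol(G/\G)}.
$$
\end{Thm}

\begin{Rmk}
Both sides depend only on $M\Omega_1$ and $\Omega_2M'$, and we have placed the
boundary condition on these sets. The arXiv version of \cite{GO} places it on
$\Omega_1$ and $\Omega_2$, but the proof there begins by passing to the
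condition above. That passage is valid when the sets are invariant under $M$ and
$M'$, or when these groups are finite. In general the theorem has to be read as
we have stated it.

To see this, take $G=Q=\operatorname{PSL}_2(\mathbb C)$, $g=e$ and
$\Omega_2=K$. Euler angles provide a compact null set
$R\subset K\simeq\operatorname{SO}(3)$ with $MR=K$. For every $\gamma\in\G$
choose $r_\gamma\in R$ with $\gamma\in KA^+r_\gamma$. The countable set
$\Omega_1=\{r_\gamma:\gamma\in\G\}$ has null boundary and $\nu(M\Omega_1)=0$,
yet every element of $\G\cap G_T$ is counted.
\end{Rmk}

The count in bisectors, which has a separate proof in \cite{GO}, is a quick
consequence of our argument.

\begin{Cor}[{\cite[Theorem 1.6]{GO}}]\label{bisector}
Let $\G$ be any lattice in $G$, and let $\Omega_1,\Omega_2\subset K$ be Borel
sets with $\nu(\partial(\Omega_1M))=\nu(\partial(M\Omega_2))=0$. Then, as
$T\to\infty$,
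$$
\frac{\#(g\G\cap\Omega_1A^+M\Omega_2\cap G_T)}{\Vol(G_T)}
\to\frac{\nu(\Omega_1M)\,\nu(M\Omega_2)}{\Vol(G/\G)}.
$$
\end{Cor}

\subsection{Earlier proofs}
In \cite{GO}, the condition $\gamma\in\Omega_2Q$ is built into a test function
on $\G\ba G$, and the count becomes an average over large subsets of $Q$. The
reduction uses the strong wavefront lemma, which says that the Cartan components
of an element far from the walls are uniformly stable under perturbation. The
averages are treated by a theorem of Shah \cite{Sh}, which rests on Ratner's
measure classification \cite{Ra}; it is remarked in \cite{GO} that decay of
matrix coefficients can serve instead. Compact factors are handled by a further
argument with orbit closures. The strong wavefront lemma was later sharpened by
Gorodnik, Oh and Shah \cite{GOS} and by Gorodnik and Nevo \cite{GN}. The latter
gave it a shorter proof and combined it with a mean ergodic theorem to count in
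bisectors with an error term.

A second method is due to Maucourant. Gorodnik and Maucourant \cite{GM} use it
when $\Omega_1=K$, the subgroup $Q$ is minimal parabolic, and $G$ has no compact
factors. They prove equidistribution on average over the initial point in $G/Q$,
and remove the average by showing that most lattice elements bring two given
points close together. For CAT$(-1)$ spaces, Maucourant's appendix to \cite{LO}
derives the joint distribution in the same way from Roblin's bisector theorem
\cite{Ro}. This method depends on proximality, which fails on $G/AN$ whenever
$M$ is nontrivial.

The proof below needs no stability theorem for the Cartan decomposition, no
averages over $Q$, no proximality and no previous counting theorem. It applies
to all $Q$ at once. It does not give the results of \cite{GO} on solvable flows
in homogeneous spaces of groups larger than $G$.

Several classical devices remain. Thickening a $K$-orbit and unfolding a bump
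function go back to Margulis \cite{Ma}, Duke, Rudnick and Sarnak \cite{DRS}, and
Eskin and McMullen \cite{EM}. Contraction of the open Bruhat cell is used in
both \cite{GO} and \cite{GM}, and \cite{GM} observes that rough volume estimates
are enough. Stating the result as weak convergence on a compact space follows
\cite{Ro} and the appendix to \cite{LO}. The simplification comes from the
observations in \S\ref{s_dir} and \S\ref{s_joint}.

\section{Ingredients of the proof}

We normalize the Haar measure $dh$ so that the induced measure $\mu$ on $G/\G$
has mass one. We write $dk$ or $dl$ for $\nu$, and $|h|=d(K,Kh)$. Test functions
are real valued.

\subsection{Structure theory}
Let $\mathfrak g=\mathfrak k\oplus\fp$ be the Cartan decomposition of the Lie
algebra. The metric gives $\fp$ a $K$-invariant Euclidean norm. For $Z\in\fp$
and $l\in K$, put $Z^l=\Ad(l^{-1})Z$. Write $A=\exp\fa$ and $A^+=\exp\fa^+$,
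where $\fa^+$ is a closed chamber. Let $\Phi^+$ be the set of positive roots,
$m_\alpha$ their multiplicities, and $2\rho=\sum_{\alpha\in\Phi^+}m_\alpha\alpha$.
Let $N$ and $N^-$ be the subgroups corresponding to the positive and the
negative roots. We use the following standard facts (see \cite[Ch.~V]{Kn} and
\cite[Ch.~I, \S13, Ch.~VI and Ch.~IX]{He}).
\begin{itemize}
\item[(a)] In the coordinates $h=ke^Hl\in KA^+K$,
$$
dh=\xi(H)\,dk\,dH\,dl,\qquad
\xi(H)=\prod_{\alpha\in\Phi^+}(\sinh\alpha(H))^{m_\alpha},
$$
for a suitable Lebesgue measure $dH$. The map $(H,Ml)\mapsto H^l$ is a
homeomorphism of $\operatorname{int}(\fa^+)\times M\ba K$ onto an open subset of
$\fp$.
\item[(b)] We have $G=KAN$, so $B$ is conjugate to $AN$ under $K$, and $G=KB$.
For $S=AN^-$, the product map $S\times K\to G$ is a diffeomorphism, and
$dh=ds\,dl$ for a left Haar measure $ds$ on $S$.
\item[(c)] The set $K\cap N^-MAN$ is open and of full measure in $K$.
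\item[(d)] The closed normal subgroup $G_n$ contains $A$, and it is generated by
$N$ and $N^-$.
\item[(e)] The map $K\exp Z\mapsto Z$ is a $1$-Lipschitz bijection from
$K\ba G$ to $\fp$, because the curvature is nonpositive. Also $|\exp Z|=\|Z\|$.
\end{itemize}
The notation $a\to\infty$ will mean that $a\in A^+$ and
$\alpha(\log a)\to\infty$ for \emph{every} $\alpha\in\Phi^+$. In that case
$a^{-1}na\to e$ for $n\in N$, and $ana^{-1}\to e$ for $n\in N^-$.

Let $v\in\fa$ be the unit vector at which $\rho$ is largest. The reflection in a
simple root $\alpha$ permutes the positive roots not proportional to $\alpha$,
so $\langle\rho,\alpha\rangle>0$. Hence $v$ lies in the interior of $\fa^+$.

\subsection{The direction map}\label{s_dir}
Let $D$ be the closed unit ball of $\fp$. Define $\theta:G\to D$ by
$$
\theta(h)=\frac{Z}{\max(1,\|Z\|)},\qquad\text{where } Kh=K\exp Z,\ Z\in\fp.
$$
If $h=ke^Hl$, then $Z=H^l$. Now $d(Kuh,Kh)=|u|$, and the nearest point
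projection $\fp\to D$ is $1$-Lipschitz. By (e) and the triangle inequality,
\begin{equation}\label{lip}
\|\theta(uh)-\theta(h)\|\le|u|,\qquad\big||uh|-|h|\big|\le|u|
\qquad(u,h\in G).
\end{equation}
These inequalities take the place of the strong wavefront lemma. They hold on
all of $G$, so lattice points near the walls need no separate treatment.

\subsection{Joint equidistribution}\label{s_joint}
Let $Y=G/Q$, with base point $b=Q$. By (b), $K$ is transitive on $Y$; let
$\omega$ be the $K$-invariant probability measure. Let $\sigma$ be the measure
on $D$ which is the image of $\nu$ under $l\mapsto v^l$. Everything in the
introduction will be deduced from the following statement.

\begin{Thm}\label{weak}
Suppose that $\overline{\G G_nQ}=G$. Then for every $F\in C(D\times Y)$,
$$
\lim_{T\to\infty}\frac1{\Vol(G_T)}\sum_{h\in g\G\cap G_T}F(\theta(h),hb)
=\int_{D\times Y}F\,d\sigma\,d\omega.
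$$
\end{Thm}

By (\ref{lip}) and the compactness of $Y$, the summand changes little when $h$
is perturbed on the left. So the sum can be replaced by an integral over $G_T$,
which we compute in the coordinates $h=kal$. For almost every $l$, the point
$alb$ has a limit as $a\to\infty$. The boundary variable $hb$ therefore
contributes, for fixed $k$, only a bounded measurable weight in $l$ that does
not depend on $a$. Mixing applies to any such weight. Finally, the hypothesis on
$\G$ says that $K$ is transitive on $G/\overline{\G G_n}\times Y$, and so the
integration in $k$ produces the product measure.

\section{Volumes of balls}

Let $\fa_1^+=\{H\in\fa^+:\|H\|<1\}$ and $r=\dim\fa$. By (a),
\begin{equation}\label{volume}
\Vol(G_T)=\int_{\fa_1^+}T^r\xi(TH)\,dH.
\end{equation}
Let $\lambda_T$ be the probability measure $T^r\xi(TH)\,dH/\Vol(G_T)$ on
$\fa_1^+$.

\begin{Lem}\label{vol}
\begin{enumerate}
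\item For every neighborhood $U$ of $v$, we have
$\lambda_T(\fa_1^+\setminus U)\to0$ as $T\to\infty$.
\item There is $c>0$ such that $\Vol(G_{T+\e})\le e^{c\e}\Vol(G_T)$ for all
$T\ge1$ and $\e>0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $\delta=2\rho(v)$. Since $v$ is the only maximum point of $\rho$ on the
closed unit ball, there is $\eta>0$ such that $2\rho\le\delta-2\eta$ on
$\fa_1^+\setminus U$. On this set $\xi(TH)\le e^{(\delta-2\eta)T}$. Choose a
small closed ball in the interior of $\fa_1^+$ on which $2\rho\ge\delta-\eta$.
On that ball $\xi(TH)\ge c_0e^{(\delta-\eta)T}$ for some $c_0>0$ and all
$T\ge1$. Hence $\lambda_T(\fa_1^+\setminus U)=O(e^{-\eta T})$, which is (1).

For $T\ge1$ and $H$ in the interior of $\fa_1^+$, the inequality
$\coth t\le1+1/t$ gives
$$
\frac{d}{dT}\log\big(T^r\xi(TH)\big)
=\frac rT+\sum_{\alpha\in\Phi^+}m_\alpha\,\alpha(H)\coth(T\alpha(H))
\le r+\delta+\sum_{\alpha\in\Phi^+}m_\alpha.
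$$
Together with (\ref{volume}), this proves (2).
\end{proof}

\section{Equidistribution of spheres in $G/\G\times G/Q$}

Let $\pi(h)f(x)=f(h^{-1}x)$ be the representation of $G$ on $L^2(G/\G)$, and let
$\Pi$ be the orthogonal projection onto the $G_n$-fixed vectors. It commutes
with $\pi(G)$, because $G_n$ is normal.

The next lemma is an easy case of the Howe--Moore theorem \cite{HM}. The proof
is not new (see \cite{EN}, \cite[Ch.~III]{BM}, \cite{Ci}), and we include it for
completeness.

\begin{Lem}\label{mix}
As $a\to\infty$, $\pi(a)\to\Pi$ in the weak operator topology.
\end{Lem}

\begin{proof}
By weak compactness, it suffices to show that $E=\Pi$ whenever $a_j\to\infty$
and $\pi(a_j)\to E$ weakly. For $n\in N$, the identity
$\pi(n)\pi(a_j)=\pi(a_j)\pi(a_j^{-1}na_j)$ gives $\pi(n)E=E$. In the same way,
$N^-$ fixes every vector in the range of $E^*=\lim\pi(a_j^{-1})$. Since
$\pi(a_i)$ commutes with $\pi(a_j^{-1})$, taking limits first in $i$ and then in
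$j$ gives $EE^*=E^*E$. Thus $E$ and $E^*$ have the same kernel, and so their
ranges have the same closure. This closure is fixed pointwise by $N$ and $N^-$,
hence by $G_n$. As $a_j\in G_n$, we get $E=\Pi E=\lim\Pi\pi(a_j)=\Pi$.
\end{proof}

In the rest of this section we assume that $\overline{\G G_nQ}=G$. Let $L$ be
the closed subgroup $\overline{\G G_n}$. The following lemma is the only place
where the assumption is used. It is trivial if $G$ has no compact factors, since
then $L=G$.

\begin{Lem}\label{compact}
For $f\in C_c(G/\G)$, the function $\Pi f$ is the lift of a bounded Borel
function $\bar f$ on $G/L$. For all $\psi\in C(Y)$ and $(z,y)\in G/L\times Y$,
$$
\int_K\bar f(kz)\psi(ky)\,dk=\int f\,d\mu\int\psi\,d\omega.
$$
\end{Lem}

\begin{proof}
By Lemma \ref{mix}, $|\Pi f|\le\sup|f|$. Being $G_n$-invariant, $\Pi f$ may be
regarded as an element of $L^2$ of the compact group $G_n\ba G=G/G_n$. It is
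right $\G$-invariant, hence right $L$-invariant by continuity of translation.
This gives $\bar f$.

Since $G=KB$ and $B\subset G_n\cap Q$, the group $K$ is transitive on $G/L$,
and $L=(K\cap L)B$. Thus $LQ=(K\cap L)Q$ is closed. It is also dense, so
$K\cap L$ is transitive on $Y$. Therefore $K$ is transitive on $G/L\times Y$.
The image of $\nu$ under $k\mapsto(kz,ky)$ is then the only $K$-invariant
probability measure on this space, namely the product of the image of $\mu$ with
$\omega$. Since $\int\Pi f\,d\mu=\int f\,d\mu$, the formula follows.
\end{proof}

\begin{Prop}\label{sphere}
For $w\in C(K)$, $f\in C_c(G/\G)$ and $\psi\in C(Y)$,
$$
\lim_{a\to\infty}\int_K\int_Kw(l)\,f(kal\G)\,\psi(kalb)\,dl\,dk
=\int w\,d\nu\int f\,d\mu\int\psi\,d\omega.
$$
\end{Prop}

\begin{proof}
We treat $Y$ and $G/\G$ separately and then combine them.

\step1 The limit $p(l)=\lim_{a\to\infty}alb$ exists for almost every $l\in K$.

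By (b), there is $k_0\in K$ such that $AN$ fixes $b_0=k_0b$. By (c), for almost
every $l$ we have $lk_0^{-1}\in nmAN$ with $n\in N^-$ and $m\in M$. Then
\begin{equation}\label{contract}
alb=anmb_0=(ana^{-1})mb_0\to mb_0.
\end{equation}

\step2 For every $k\in K$ and every bounded measurable function $q$ on $K$,
\begin{equation}\label{arc}
\lim_{a\to\infty}\int_Kq(l)f(kal\G)\,dl=\int_Kq(l)\bar f(klL)\,dl.
\end{equation}

Let $\e>0$. The function $f$ is uniformly continuous, and $\Ad(A^+)$ does not
expand the Lie algebra of $S=AN^-$. So there is a neighborhood $U$ of $e$ in $S$
such that
$$
|f(kasx)-f(kax)|\le\e\qquad(s\in U,\ a\in A^+,\ x\in G/\G).
$$
Take $\beta\in C_c(S)$ nonnegative, supported in $U$, and with
$\int\beta\,ds=1$. Define $W$ on $G=SK$ by $W(sl)=\beta(s)q(l)$. It is bounded
and compactly supported, so $\widetilde W(h\G)=\sum_{\gamma\in\G}W(h\gamma)$
belongs to $L^2(G/\G)$. By (b), the integral on the left of (\ref{arc}) differs
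by at most $\e\sup|q|$ from
$$
\int_GW(h)f(kah\G)\,dh=\langle\pi(k^{-1})f,\pi(a)\widetilde W\rangle.
$$
By Lemma \ref{mix}, this tends to
$$
\langle\pi(k^{-1})\Pi f,\widetilde W\rangle=\int_GW(h)\bar f(khL)\,dh
=\int_Kq(l)\bar f(klL)\,dl.
$$
The last equality holds because $S\subset G_n$ acts trivially on $G/L$. Letting
$\e\to0$ proves (\ref{arc}).

\step3 By Step 1 and dominated convergence, replacing $\psi(kalb)$ with
$\psi(kp(l))$ changes the double integral by $o(1)$. For each $k$, apply Step 2
to $q(l)=w(l)\psi(kp(l))$. By dominated convergence in $k$ and Fubini's theorem,
the double integral tends to
$$
\int_Kw(l)\left(\int_K\bar f(klL)\,\psi(kp(l))\,dk\right)dl.
$$
By Lemma \ref{compact}, the inner integral equals
$\int f\,d\mu\int\psi\,d\omega$, whatever the point $p(l)$ is.
\end{proof}

\begin{Cor}\label{ball}
For $F\in C(D\times Y)$ and $f\in C_c(G/\G)$,
$$
\lim_{T\to\infty}\frac1{\Vol(G_T)}\int_{G_T}F(\theta(h),hb)\,f(h\G)\,dh
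=\int F\,d\sigma\,d\omega\int f\,d\mu.
$$
\end{Cor}

\begin{proof}
By the Stone--Weierstrass theorem we may take $F=\phi\otimes\psi$, where
$\phi\in C(D)$ and $\psi\in C(Y)$. By (a), the average on the left is
$\int J(TH)\,d\lambda_T(H)$, where $J$ is the bounded function
$$
J(H)=\int_K\int_K\phi(\theta(e^Hl))\,f(ke^Hl\G)\,\psi(ke^Hlb)\,dl\,dk.
$$
Let $(T,H)\to(\infty,v)$. Then $e^{TH}\to\infty$, because $v$ is interior to
$\fa^+$, and $\theta(e^{TH}l)\to v^l$ uniformly in $l$. By Proposition
\ref{sphere} with $w(l)=\phi(v^l)$,
$$
J(TH)\to\int\phi\,d\sigma\int f\,d\mu\int\psi\,d\omega.
$$
Lemma \ref{vol}(1) completes the proof.
\end{proof}

\section{Lattice points in sectors and on the boundary}\label{s_count}

\begin{proof}[\bf Proof of Theorem \ref{weak}]
By linearity we may assume that $F\ge1$. Put
$$
F_*(h)=F(\theta(h),hb),\qquad\Sigma(T)=\sum_{h\in g\G\cap G_T}F_*(h).
$$
Let $0<\e<1$. As $u\to e$, we have $uy\to y$ uniformly on the compact space $Y$.
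By this and (\ref{lip}), there is a neighborhood $\mathcal O$ of $e$ in $G$ such
that
\begin{equation}\label{left}
\big||uh|-|h|\big|\le\e,\qquad|F_*(uh)-F_*(h)|\le\e F_*(h)
\qquad(u\in\mathcal O,\ h\in G).
\end{equation}
Take $\chi\in C_c(G)$ nonnegative, supported in $\mathcal O$, and with integral
one. Put $f(h\G)=\sum_{\gamma\in\G}\chi(h(g\gamma)^{-1})$. Then
$f\in C_c(G/\G)$ and $\int f\,d\mu=1$. Unfolding gives
$$
I(T):=\int_{G_T}F_*(h)f(h\G)\,dh
=\sum_{h\in g\G}\int_{\{u:\,|uh|<T\}}\chi(u)F_*(uh)\,du.
$$
It follows from (\ref{left}) that
$$
\frac{I(T-\e)}{1+\e}\le\Sigma(T)\le\frac{I(T+\e)}{1-\e}.
$$
By Corollary \ref{ball} and Lemma \ref{vol}(2), the lower and upper limits of
$\Sigma(T)/\Vol(G_T)$ lie between
$$
\frac{e^{-c\e}}{1+\e}\int F\,d\sigma\,d\omega\qquad\text{and}\qquad
\frac{e^{c\e}}{1-\e}\int F\,d\sigma\,d\omega.
$$
It remains to let $\e\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
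For $\Omega\subset K$, put
$$
\mathcal C(\Omega)=D\cap\{H^l:H\in\fa^+,\ l\in\Omega\}.
$$
For $h=g\gamma$, the condition $\gamma\in g^{-1}KA^+\Omega_1\cap\Omega_2Q$ says
exactly that
\begin{equation}\label{box}
(\theta(h),hb)\in\mathcal C(\Omega_1)\times g\Omega_2b.
\end{equation}
Since $v$ is interior to $\fa^+$, fact (a) shows that
$v^l\in\mathcal C(\Omega_1)$ if and only if $l\in M\Omega_1$. It also shows that
$v^l$ can lie on the boundary of $\mathcal C(\Omega_1)$ relative to $D$ only if
$l\in\partial(M\Omega_1)$. Thus $\mathcal C(\Omega_1)$ has $\sigma$-null
boundary and $\sigma$-measure $\nu(M\Omega_1)$.

The map $K'\to Y$, $k\mapsto gkb=(gkg^{-1})gb$, induces a homeomorphism
$K'/M'\to Y$ and carries $\nu'$ to $\omega$. Thus $g\Omega_2b$ has $\omega$-null
boundary and $\omega$-measure $\nu'(\Omega_2M')$.

Theorem \ref{weak} is a statement of weak convergence of finite measures on the
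compact space $D\times Y$. It therefore extends to characteristic functions of
sets with $(\sigma\otimes\omega)$-null boundary. Applying it to the set in
(\ref{box}) proves the theorem.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{geom}]
Here $G$ is semisimple with trivial center and $G=G_n$, so the density
hypothesis holds. Take $K=K_x$, choose $A^+$ with $\mathcal W_x=xA^+$, and
choose $g$ with $y=xg$. Then $M=M_x$ and $K'=K_y$. Let $Q$ be the stabilizer of
$b$, which is a parabolic subgroup \cite[Proposition III.3.8]{GJT}. The map
$k\mapsto bk^{-1}$ induces a homeomorphism $K'/M'\to bG$ and carries $\nu'$ to
$m_{b,y}$. Let $\Omega_2'\subset K'$ be the preimage of $\Omega_2$. The
conditions $y\gamma\in\mathcal W_x\Omega_1\cap\operatorname{B}_T(x)$ and
$b\gamma^{-1}\in\Omega_2$ become $g\gamma\in KA^+\Omega_1\cap G_T$ and
$\gamma\in\Omega_2'Q$. So the assertion is Theorem \ref{main} for $\Omega_1$ and
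$\Omega_2'$.
\end{proof}

\section{Lattice points in bisectors}

\begin{proof}[\bf Proof of Corollary \ref{bisector}]
Take $Q=MAN$. Then $G_nQ=G$, since $M$ contains the compact factors, so Theorem
\ref{weak} applies to every lattice. Give $Y=K/M$ a $K$-invariant metric. For
each $h\in g\G$, fix a Cartan decomposition $h=k_ha_hl_h$.

Let $\e>0$. By (c), there is an open set $U=MU\subset K$ with $\nu(U)>1-\e$
whose closure lies in $N^-Q$. As in (\ref{contract}), $alb\to b$ uniformly in
$l\in U$ as $a\to\infty$. Let $V$ be an open neighborhood of $v$ with compact
closure in the interior of $\fa^+$. The set
$$
\mathcal U=D\cap\{H^l:H\in V,\ l\in U\}
$$
is open in $D$, and $\sigma(\mathcal U)>1-\e$. By Theorem \ref{weak}, for large
$T$ at most $\e\Vol(G_T)$ elements of $g\G\cap G_T$ have
$\theta(h)\notin\mathcal U$. For the elements with $\theta(h)\in\mathcal U$, we
have $l_h\in U$, the point $a_h$ is interior to $A^+$, and $a_h\to\infty$ as
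$|h|\to\infty$. So all but finitely many of them satisfy
$$
\dist(hb,k_hb)=\dist(a_hl_hb,b)<\e.
$$

Since $\e$ is arbitrary, Theorem \ref{weak} remains true with $k_hb$ in place of
$hb$, and only $o(\Vol(G_T))$ elements have $a_h$ on a wall. For $a_h$ off the
walls, $h\in\Omega_1A^+M\Omega_2$ if and only if
$(\theta(h),k_hb)\in\mathcal C(\Omega_2)\times\Omega_1b$. As in Section
\ref{s_count}, this product set has null boundary and measure
$\nu(M\Omega_2)\nu(\Omega_1M)$, and the corollary follows.
\end{proof}

\end{document}
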